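\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ind}{Ind}
\def\H{{\cal H}}
\def\phi{\varphi}

\title{An elementary proof of the Jones--Xu theorem on intersections of finite index subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones and Xu showed that finitely many finite index subalgebras have a finite index intersection precisely when their Jones projections generate a finite dimensional algebra. We derive this from the fact that inversion reverses the order of positive operators, by one short argument which serves for all types and needs no separability.
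\end{abstract}

\section{Introduction}

The index of a subfactor \cite{J} behaves in many respects like the index of a subgroup. The analogy breaks down when several subfactors are considered together. Two finite groups of automorphisms of a factor may generate an infinite group, so two subfactors of finite index may meet in a subalgebra of infinite index. Sano and Watatani \cite{SW} measured the relative position of two subfactors by an angle operator, and their work led Jones and Xu \cite{JX} to ask whether a finite set of angles rules this behaviour out. For any finite number of subalgebras the question reads:

\medskip
\noindent ${\cal Q}$: {\it Let $N_1,\dots,N_n\subset M$ have finite index. Is finite dimensionality of the algebra generated by their Jones projections enough to give $N_1\cap\dots\cap N_n$ finite index?}
\medskip

As reported in \cite{JX}, Bergman had settled the analogous question for fields of characteristic zero. Jones and Xu answered $\cal Q$ positively in two settings, with two different proofs. For a finite direct sum of finite factors \cite[Th.~3.1]{JX} they use finitely generated modules, the trace of the basic construction and the coupling constant, with an extra argument in the nonseparable case. For a factor with separable predual and an invariant state \cite[Cor.~4.9]{JX} they pass to type III and decompose the canonical endomorphism into sectors. That step rests on an averaging technique of Izumi, Longo and Popa \cite{ILP} over a simple injective subfactor. Carpi \cite{C} later showed that one hypothesis of the second result, namely that the Jones projection of the intersection is the infimum of the given ones, holds automatically.

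We answer $\cal Q$ in both settings at once by verifying the Pimsner--Popa inequality directly. The idea is easiest to see when $M$ is commutative. Each conditional expectation then averages over the classes of an equivalence relation, and finite index bounds the size of these classes. The mean $T$ of the expectations is a random walk. In $k$ steps the walk cannot leave the $k$-neighbourhood of its starting point, and this neighbourhood has bounded size. So if $T^k$ is already uniformly close to equilibrium, the classes of the generated equivalence relation cannot be large. In a general $M$ we replace the indicator function of the neighbourhood by an operator of the form $y(1+y)^{-1}$, and the argument becomes one inequality iterated $k$ times. Finite dimensionality is used only to make the powers of $T$ converge in norm. Mixing times of Markov maps are also related to the index in work on entropy decay, such as \cite{GJLL}. There the index is used to bound a mixing time, whereas we go in the opposite direction.

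Notation and three known facts are collected in \S2. In \S3 we prove Th.~\ref{key}, which bounds the index in terms of a mixing time. In \S4 we deduce the theorem of Jones and Xu, Th.~\ref{main}, and add an explicit bound and two examples. The answer to $\cal Q$ is proved from first principles. Its converse is classical, and there we quote, as \cite{JX} does, a standard result of index theory.

\section{Preliminaries}

Subalgebras are von Neumann subalgebras containing the unit, and $Z(M)$ is the centre of $M$. A conditional expectation onto $P\subset M$ is a unital positive $P$-bimodule map $M\to P$. The norm of a linear map on $M$ is always taken with respect to the operator norm of $M$. We use the index of Pimsner and Popa \cite{PP}, as in \cite{JX}.

\begin{definition}
For a conditional expectation $F:M\to P$, let $\Ind F\in[1,\infty]$ be the infimum of the constants $L$ such that
$$x\le L\,F(x)\qquad\text{for all }x\in M_+.$$
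We say that $P\subset M$ has finite index if $\Ind F<\infty$ for some such $F$.
\end{definition}

An expectation of finite index is automatically normal and faithful \cite[\S2.5]{P2}, so it makes no difference whether these properties are included in the definition.

None of the following facts is new. The second and third will be needed only for the converse to $\cal Q$.

\begin{lemma}\label{basic}
Let $P\subset M$ be von Neumann algebras.

(1) If $G:M\to P$ is a conditional expectation and $\|x\|\le L\|G(x)\|$ for all $x\in M_+$, then $\Ind G\le L$.

(2) If $P\subset M$ has finite index and $Z(P)$ is finite dimensional, then $P'\cap M$ is finite dimensional.

(3) Let $M$ be in standard form with modular conjugation $J$. If $P\subset M$ has finite index, then so does $M\subset JP'J$.
\end{lemma}

\begin{proof}
(1) We follow \cite{FK}; see also \cite[Prop.~3.3]{BDH}. Given $x\in M_+$ and $\varepsilon>0$, put $a=(G(x)+\varepsilon)^{-1/2}\in P$. Then $G(axa)\le1$, so $axa\le L$, that is, $x\le L(G(x)+\varepsilon)$. Let $\varepsilon\to0$.

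(2) Let $F:M\to P$ have index $L<\infty$. It maps $P'\cap M$ into $Z(P)\cong\mathbb C^d$. For a nonzero projection $p\in P'\cap M$, some coordinate of $F(p)$ is at least $1/L$. Since $F(1)=1$, an orthogonal family of such projections has at most $dL$ members. Hence the von Neumann algebra $P'\cap M$ is finite dimensional.

(3) This is the standard theorem that the basic construction of a finite index expectation admits a finite index expectation onto $M$; see \cite[1.1.6 and 1.2.1]{P1} or \cite[\S2.5]{P2}. The basic construction is $JP'J$, and by uniqueness of the standard form \cite{H} the inclusion $M\subset JP'J$ does not depend on the state or weight used to represent $M$.
\end{proof}

\section{Arbitrary von Neumann algebra case}

Let $N_1,\dots,N_n$ be finite index subalgebras of a von Neumann algebra $M$, and put $N=N_1\cap\dots\cap N_n$. Fix $L<\infty$ and conditional expectations $F_i:M\to N_i$ with $\Ind F_i\le L$. Let $E_i:M\to N_i$ be any conditional expectations, possibly equal to the $F_i$. Define two positive $N$-bimodule maps on $M$ by
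$$T=\frac1n\sum_{i=1}^nE_i,\qquad R=L\sum_{i=1}^nF_i .$$

\begin{theorem}\label{key}
Suppose that $\|T^k-E\|\le\frac14$ for some $k\ge1$ and some conditional expectation $E:M\to N$. Then $G=(nL)^{-k}ER^k$ is a conditional expectation onto $N$, and
$$\Ind G\le4(nL)^k .$$
\end{theorem}

The proof rests on one lemma. For $x\in M_+$ put
$$f(x)=x(1+x)^{-1}=1-(1+x)^{-1}.$$
Then $0\le f(x)\le1$ and $f(x)\le x$. Since inversion reverses the order of positive invertible operators, $0\le x\le y$ implies $f(x)\le f(y)$.

\begin{lemma}\label{step}
$f(x)\le T\big(f(Rx)\big)$ for all $x\in M_+$.
\end{lemma}

\begin{proof}
The element $y=LF_i(x)$ satisfies $x\le y\le Rx$. It lies in $N_i$, hence so does $f(y)$. Therefore
$$f(x)\le f(y)=E_i\big(f(y)\big)\le E_i\big(f(Rx)\big).$$
Now average over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The map $G$ is a positive $N$-bimodule map into $N$, and it is unital because $R(1)=nL$. So it is a conditional expectation.

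Let $x\in M_+$ with $\|x\|=1$, and put $z=f(R^kx)$. Then $0\le z\le1$ and $z\le R^kx$. As $T$ is positive, $k$ applications of Lemma \ref{step} give $f(x)\le T^k(z)$. Hence
$$f(x)\le T^k(z)\le E(z)+\tfrac14\le E(R^kx)+\tfrac14=(nL)^kG(x)+\tfrac14 .$$
Since $\|f(x)\|=\frac12$, taking norms yields $1\le4(nL)^k\|G(x)\|$. Now apply (1) of Lemma \ref{basic}.
\end{proof}

\section{Invariant state case}

\subsection{The theorem of Jones and Xu}

We keep the notation of \S3. Assume in addition that $M$ has a faithful normal state $\phi$ with $\phi\circ E_i=\phi$ for all $i$. Let $\H=L^2(M,\phi)$, with cyclic and separating vector $\Omega$ and modular conjugation $J$. The Jones projection $e_i$ onto $\overline{N_i\Omega}$ is given by $e_ix\Omega=E_i(x)\Omega$. It commutes with $N_i$ and with $J$ \cite{T}. Put $h=\frac1n(e_1+\dots+e_n)$.

\begin{theorem}\label{main}
Consider the following conditions:

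(a) $e_1,\dots,e_n$ generate a finite dimensional algebra;

(b) $h$ has finite spectrum;

(c) $N\subset M$ has finite index.

\noindent Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $Z(M)$ is finite dimensional, all three conditions are equivalent.

Moreover, under (b) there is a $\phi$-preserving conditional expectation $E:M\to N$, and $E$ itself has finite index if all the $E_i$ do.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). The spectrum $\Lambda$ of $h$ is a finite subset of $[0,1]$, and it contains $1$ because $h\Omega=\Omega$. For $\lambda\in\Lambda$ let $q_\lambda$ be the Lagrange polynomial equal to $1$ at $\lambda$ and to $0$ on the rest of $\Lambda$, so that $h^k=\sum_\lambda\lambda^kq_\lambda(h)$. Since $T(x)\Omega=hx\Omega$ and $\Omega$ is separating, the same identity holds for $T$:
\begin{equation}\label{power}
T^k=\sum_{\lambda\in\Lambda}\lambda^kq_\lambda(T),\qquad k\ge1 .
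\end{equation}
Thus $T^k$ converges in norm to $E=q_1(T)$. The limit is a unital, positive, $\phi$-preserving $N$-bimodule map with $TE=E$. If $y=E(x)$, then $hy\Omega=y\Omega$, so
$$\sum_i\|(1-e_i)y\Omega\|^2=n\langle(1-h)y\Omega,y\Omega\rangle=0 .$$
Hence $y=E_i(y)$ for every $i$, that is, $y\in N$. So $E$ is a conditional expectation onto $N$, and Th.~\ref{key} applies for large $k$. This proves (c).

If all the $E_i$ have finite index, choose $F_i=E_i$. The $\phi$-preserving expectation $E$ is implemented by the projection onto $\overline{N\Omega}\subset\overline{N_i\Omega}$, so $EE_i=E$. The expectation $G$ of Th.~\ref{key} is then $E$, which proves the last assertion.

(c)$\Rightarrow$(a), when $Z(M)$ is finite dimensional. Put $M_1=JN'J$. By (3) and (2) of Lemma \ref{basic}, $M\subset M_1$ has finite index and $M'\cap M_1=J(M\cap N')J$ is finite dimensional. In particular $Z(N)$ is finite dimensional. Composing expectations shows that $N\subset M_1$ has finite index, so $N'\cap M_1$ is finite dimensional, by (2) again. This algebra contains every $e_i$, since $e_i\in N'$ and $e_i=Je_iJ$.
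\end{proof}

\begin{remark}
Taking for $M$ a finite direct sum of finite factors and for $\phi$ the normalized trace, we obtain \cite[Th.~3.1]{JX}. Taking for $M$ a factor, we obtain \cite[Cor.~4.9]{JX}, without the assumption of a separable predual. We did not need to assume that $E$ exists or that its Jones projection is $e_1\wedge\dots\wedge e_n$, in agreement with \cite{C}. The auxiliary criterion \cite[Th.~4.4]{JX}, which is phrased in terms of sectors, is neither used nor reproved here.
\end{remark}

\subsection{An index bound and two examples}

The proof gives an explicit estimate. It is far from sharp and is not meant to replace the bound for II$_1$ factors in \cite[Cor.~3.2]{JX}, but it holds in every type.

\begin{corollary}
Suppose that $\Ind E_i\le L$ for all $i$, and that the spectrum of $h$ consists of $d$ points at mutual distances at least $\delta\in(0,1]$. Then $\Ind E\le4(nL)^k$ for every $k\ge1$ such that
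$$d\,(2/\delta)^{d-1}(1-\delta)^k\le\tfrac14 .$$
\end{corollary}

\begin{proof}
We have $q_\lambda(T)=\prod_{\mu\ne\lambda}(T-\mu)/(\lambda-\mu)$ and $\|T-\mu\|\le2$, so $\|q_\lambda(T)\|\le(2/\delta)^{d-1}$. By (\ref{power}), the left side of the displayed inequality bounds $\|T^k-E\|$. Apply Th.~\ref{key} with $F_i=E_i$.
\end{proof}

\begin{remark}
It matters that the convergence takes place in the norm of maps on $M$, and not merely in $B(\H)$. Let $\Gamma=\mathbb Z/2*\mathbb Z/3$ act by the Bernoulli shift on the II$_1$ factor $M=\bigotimes_\Gamma M_2(\mathbb C)$, with $\phi$ the trace. Let $N_1$ and $N_2$ be the fixed point algebras of the two finite free factors. Both have finite index, while $N=\mathbb C$ does not. On $\Omega^\perp$ the representation of $\Gamma$ is contained in a multiple of the regular one. As $\Gamma$ is not amenable, $h$ has norm less than $1$ there, so the powers of $h$ do converge in the norm of $B(\H)$.
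\end{remark}

\begin{remark}
The implication (c)$\Rightarrow$(a) can fail when the centre is infinite dimensional. Take $M=\bigoplus_{j\ge1}M_2(\mathbb C)$ with a faithful normal tracial state, and distinct angles $\theta_j\in(0,\pi/2)$. Let $\sigma_x,\sigma_z$ be Pauli matrices. Let $N_1$ be generated by $Z(M)$ and $(\sigma_z)_j$, and $N_2$ by $Z(M)$ and $(\cos\theta_j\,\sigma_z+\sin\theta_j\,\sigma_x)_j$. Then $N=Z(M)$ has finite index, but every $\cos^2\theta_j$ is an eigenvalue of $e_1e_2e_1$.
\end{remark}

\end{document}
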